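\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\ZM{\mathbb{Z}}
\def\PM{\mathbb{P}}
\def\E{\mathcal{E}}
\def\Z{\mathcal{Z}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}
\def\T{\mathrm{T}}
\def\End{\mathrm{End}}
\def\Sing{\mathrm{Sing}}
\def\age{\mathrm{age}}
\def\Gr{\mathrm{Gr}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}

\title{Quaternion-K\"ahler orbifolds with small singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu, Semmelmann and Weingart characterized the Wolf spaces among compact positive quaternion-K\"ahler manifolds by a curvature inequality. By the recent solution of the LeBrun-Salamon conjecture, this inequality is superfluous. Here we weaken the assumption of smoothness as well. We show that a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge 8$ with isotropy groups in $\Sp(n)$ is a Wolf space if its singular set has dimension less than $4\lfloor n/2\rfloor$, and that this bound is optimal for every $n$. If just one connected component of the singular set is that small, the orbifold is the quotient of $\HM P^n$ by a reflection. The proof rests on degenerations of multiple covers of twistor lines.
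\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is a theorem of Moroianu, Semmelmann and Weingart \cite{MSW}, according to which {\em a compact positive quaternion-K\"ahler manifold with non-negative quaternionic sectional curvature is a Wolf space}. Recall that a Riemannian manifold of dimension $4n\ge8$ is quaternion-K\"ahler if its holonomy lies in $\Sp(n)\cdot\Sp(1)$. It then carries a parallel rank 3 bundle $\E\subset\End(\T M)$ of imaginary quaternions, and it is called positive if its scalar curvature is positive. The Wolf spaces \cite{W} are the compact symmetric examples.

The curvature assumption has since been removed in two steps. Brendle and Semmelmann \cite{BS} replaced it by a condition which follows from non-negative sectional curvature. Then the LeBrun-Salamon conjecture \cite{LS}, previously known in low dimensions \cite{PS,BW}, was settled in the preprints of OpenAI \cite{O} and of Hu, Liu and Wan \cite{HLW}; see also Fu's account \cite{F}. Thus {\em every compact connected positive quaternion-K\"ahler manifold of dimension $4n\ge 8$ is homothetic to a Wolf space}. We will refer to this statement as the LeBrun-Salamon theorem.

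The assumption which is left is smoothness, and it cannot simply be dropped. Galicki and Lawson \cite{GL} constructed non-symmetric compact positive quaternion-K\"ahler orbifolds in all dimensions, and some of them have only isolated singular points. In these examples, however, the isotropy groups rotate the almost complex structures in $\E$. We will consider orbifolds whose isotropy groups act trivially on $\E$, that is, lie in $\Sp(n)$, and say that they have {\em hyperk\"ahler singularities}. Their twistor spaces are singular contact varieties in the sense of \'Smiech \cite{Sm}, who classified the projective ones in complex dimension three. Examples arise as finite quotients of Wolf spaces, from the shared nilpotent orbits of Brylinski and Kostant \cite{BK}.

Our main result (Theorem \ref{main}) needs no curvature assumption and reads as follows: {\em Let $M$ be a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge8$ with hyperk\"ahler singularities. If the singular set of $M$ is empty or has a connected component of dimension less than $2n-2$, then $M$ is a Wolf space or the quotient of $\HM P^n$ by a reflection.} In particular, {\em $M$ is a Wolf space whenever its singular set has dimension less than $4\lfloor n/2\rfloor$}, for instance when all singular points are isolated. The last bound is optimal in every dimension. The case of an empty singular set is the LeBrun-Salamon theorem, which we quote. Everything we prove about singular orbifolds is independent of it. We do not obtain a classification when all components of the singular set have dimension at least $2n-2$.

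The proofs in \cite{O,HLW} deform twistor lines until they break into two pieces, an approach which goes back to Wi\'sniewski (see \cite{F}). Their key local fact is that the contact form on the curve tends to zero at least as fast as the smoothing parameter of the node. This need not hold if the node is an orbifold point, so these proofs do not carry over. The new idea of the present article is to exploit this failure. We consider a cyclic cover of the twistor line over a singular point, branched at two points. Unlike the twistor line itself, it still moves when these two points are held fixed, and the local fact above forces it to break at an orbifold node. Each piece is then a curve of degree one joining two singular strata, and Mori's bend-and-break argument \cite{M} shows that these strata cannot both be small.

The paper is organized as follows. In Section 2 we collect the properties of the twistor space, and we show that a multivalued holomorphic twisted $1$-form other than the contact form exists only for quotients of $\HM P^n$ (Proposition \ref{multi}).

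In Section 3 we study orbifold curves in the twistor space. Curves of degree one are treated in \S3.1, and the breaking of curves of degree two is the subject of \S3.2 (Proposition \ref{exist}).

In Section 4 we obtain a lower bound for the dimensions of the singular strata (Theorem \ref{strata}) and deduce the main result. Finally, in \S4.2 we show by examples that the dimension bound is sharp and that the assumption on the isotropy groups is needed.

\section{The twistor space of quaternion-K\"ahler orbifolds}

Orbifolds are assumed to be connected and effective. A {\em positive quaternion-K\"ahler orbifold} is a Riemannian orbifold whose charts are positive quaternion-K\"ahler manifolds, with $\E$ preserved by the local groups and the changes of charts. The isotropy group $\Gamma_p$ of a point $p$ is thus a finite subgroup of $\Sp(n)\cdot\Sp(1)$. The singular set $\Sing(M)$ consists of the points with $\Gamma_p\neq1$, and its complement is denoted by $M^\circ$.

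\begin{ede}
The orbifold $M$ has {\em hyperk\"ahler singularities} if $\Gamma_p\subset\Sp(n)$ for all $p\in M$. For $\gamma\in\Gamma_p$ we then write $4m(\gamma)$ for the real dimension of the fixed space of $\gamma$ in $\T_pM$.
\end{ede}

From now on, until \S4.2, $M$ is a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge8$ with hyperk\"ahler singularities. The dimension of a connected component of $\Sing(M)$ is the maximum of $4m(\gamma)$, taken over the isotropy elements $\gamma\ne1$ at its points.

We use the standard facts on twistor spaces and Swann bundles from \cite{S,Sw}; see \cite[Ch. 12, 13]{BG} for the orbifold setting. The twistor space $\pi:\Z\to M$ is the unit sphere bundle of $\E$. It is a complex orbifold of dimension $2n+1$ with a holomorphic contact form $\theta:\T\Z\to L$, where $L$ is a positive line bundle and $K_\Z^{-1}=L^{n+1}$. In each chart, a fibre $C$ of $\pi$ is a rational curve with normal bundle $\OO(1)^{2n}$, and $\theta$ restricts to an isomorphism $\T C\to L|_C$. These fibres are the {\em twistor lines}. The degree of a curve will always be the degree of $L$ on it, so twistor lines have degree two.

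By assumption, $\Gamma_p$ fixes the twistor line over $p$ pointwise, and hence acts trivially on $L$ along it. Therefore $L$ descends to an ample line bundle on the underlying complex space $Z$ of $\Z$, which is a normal projective variety \cite{Ba}. The points with trivial isotropy form the open set $Z^\circ=\pi^{-1}(M^\circ)$, whose complement has complex codimension at least two. We identify $\Z$ with the smooth proper Deligne-Mumford stack canonically associated to $Z$ \cite{V}.

Let $z$ be a point over $p$ and let $\gamma\in\Gamma_p$. On $\T_z\Z$, the element $\gamma$ has the eigenvalue $1$ with multiplicity $2m(\gamma)+1$, and the other eigenvalues come in $n-m(\gamma)$ pairs $\lambda,\lambda^{-1}$. Writing the eigenvalues as $e^{2\pi i a_j}$ with $0\le a_j<1$, we get
\begin{equation}\label{age}
\age(\gamma):=\sum_j a_j=n-m(\gamma)\ .
\end{equation}
The pairs $(z,\gamma)$, taken up to conjugation, form the inertia orbifold of $\Z$. We denote by $F_\gamma\subset Z$ the image of the connected component containing $(z,\gamma)$. It is an irreducible subvariety of complex dimension $2m(\gamma)+1$ and a union of twistor lines, and $F_{\gamma^{-1}}=F_\gamma$. For $\gamma\neq1$, the set $\Sigma_\gamma:=\pi(F_\gamma)$ is a connected subset of $\Sing(M)$ of dimension $4m(\gamma)$.

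The complement $X$ of the zero section in $L^*$ is the Swann bundle of $M$. The form $\theta$ defines a $1$-form $\vartheta$ on $X$, and $\omega:=d\vartheta$ is a holomorphic symplectic form. If $E$ generates the $\CM^*$-action on $X$, then $E\lrcorner\,\omega=\vartheta$. The holomorphic sections of $\Omega^1_\Z\otimes L$ correspond to the holomorphic $1$-forms $\beta$ on $X$ with $\beta(E)=0$ and $\mathcal L_E\beta=\beta$. Moreover, $X$ is a Ricci-flat K\"ahler cone over a compact orbifold, on which the positive real scalars act as the dilations. This cone is flat if and only if $M$ is locally homothetic to $\HM P^n$.

The next lemma is well known for manifolds (cf. \cite{L}). The second half of the proof is Gallot's theorem on reducible cones \cite{Ga}, which we check for orbifolds.

\begin{elem}\label{single}
If $\Omega^1_\Z\otimes L$ has a holomorphic section $\beta$ which is not a constant multiple of $\theta$, then $M$ is homothetic to a finite quotient of $\HM P^n$.
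\end{elem}
\proof
We view $\beta$ as a $1$-form on $X$, so that $\beta=E\lrcorner\, d\beta$, and define a holomorphic endomorphism $P$ of the holomorphic tangent bundle of $X$ by $d\beta=\omega(P\cdot,\cdot)$. It is $\CM^*$-invariant, so $|P|^2$ is invariant under dilations and attains its maximum. On a Ricci-flat K\"ahler manifold, holomorphic tensors satisfy $\nabla^*\nabla P=0$. Hence $|P|^2$ is subharmonic, thus constant, and $P$ is parallel. It is not a multiple of the identity, since $\beta$ is not a multiple of $\vartheta$. An eigenspace of $P$ and its orthogonal complement therefore give a non-trivial parallel splitting $\T X=\T_1\oplus\T_2$.

Let $\xi=\xi_1+\xi_2$ be the corresponding decomposition of the radial vector field, for which $\nabla\xi$ is the identity and $|\xi|$ is the distance to the vertex. Let $R=R_1+R_2$ be the decomposition of the curvature. Locally $X$ is a Riemannian product, and the flow of $\xi_1$ dilates the first factor and fixes the second. Along a flow line, $|\xi_2|$ is constant, $|\xi_1|$ is proportional to $e^t$, and $|R_1|$ is proportional to $e^{-2t}$. If $\xi_2\ne0$ at the initial point, the flow line stays in a compact subset of $X$ for $t\le0$, which forces $R_1=0$ there. Such points are dense, so $R_1=0$, and likewise $R_2=0$. Thus $M$ is locally homothetic to $\HM P^n$. Being compact, it is a finite quotient of it.
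\qed

\medskip

We will need the same conclusion for multivalued sections. The method of restricting to rational curves and using the purity of the branch locus is due to Hwang and Mok; it is also used in \cite[\S3]{F}.

\begin{epr}\label{multi}
Let $q:U\to Z$ be a surjective morphism from an irreducible projective variety. Assume that $q^*(\Omega^1\otimes L)$ has a regular section $\beta$ over $q^{-1}(Z^\circ)$ which is not everywhere proportional to $\theta$. Then $M$ is homothetic to a finite quotient of $\HM P^n$.
\end{epr}
\proof
The section $\beta$ maps $q^{-1}(Z^\circ)$ to the total space of $\Omega^1\otimes L$ over $Z^\circ$. Its image is proper and affine over $Z^\circ$, hence finite. Let $T\to Z^\circ$ be the normalization of this image, and denote the tautological section on $T$ again by $\beta$. Over a general point of $Z^\circ$, it takes different values on different sheets.

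We claim that $T\to Z^\circ$ is unramified. Otherwise, by purity, it is branched along a hypersurface $B$. Over a general point $b\in B$ there is then a point of $T$ near which the covering has the form $(w,z')\mapsto(w^e,z')$ with $e\ge2$.

The twistor line through $b$ lies in $Z^\circ$ and has normal bundle $\OO(1)^{2n}$. Its small deformations $C$ therefore lie in $Z^\circ$ and are transverse to $\ker\theta$, and the map $(C,y)\mapsto\T_yC\in\PM(\T Z^\circ)$, where $y\in C$, is open. In particular there is such a curve $C_0$ which meets $B$ transversally at $b$. For every $C$ close to $C_0$, the quotient
$$
\beta(\T C)\,/\,\theta(\T C)
$$
is a holomorphic function on the preimage of $C$ in $T$. This preimage is compact, so the function is locally constant. Since $C$ meets $B$ transversally near $b$, the $e$ local sheets over $C$ belong to the same connected component of the preimage. Consequently, if $y_1,y_2$ lie on two of these sheets over a point $y\in C_0$ near $b$, then $\beta_{y_1}-\beta_{y_2}$ vanishes on an open set of directions in $\T_yZ^\circ$. Thus $\beta_{y_1}=\beta_{y_2}$, and the same holds for all nearby $y$. This contradicts the fact that $\beta$ separates the sheets, and proves the claim.

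The group $\pi_1(Z^\circ)=\pi_1(M^\circ)$ is the orbifold fundamental group of $M$, because $\Sing(M)$ has codimension at least four. So $T\to Z^\circ$ is induced by a finite orbifold covering $M'\to M$. By Hartogs' theorem in the charts, $\beta$ extends to the twistor space of $M'$. Lemma \ref{single} shows that $M'$ is locally homothetic to $\HM P^n$. The same is then true for $M$.
\qed

\section{Orbifold curves in the twistor space}

We work with the twisted stable maps of genus zero of Abramovich and Vistoli \cite{AV}. The domain of such a map $f$ is a tree of rational curves, which may have cyclic orbifold points at the marked points and at the nodes. At each orbifold point, the local group injects into the isotropy group of the image point. The image of its standard generator is the {\em monodromy} of $f$ at that point. The underlying map to $Z$ is an ordinary stable map, so each contracted component has at least three marked points or nodes. We need the following two facts.

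\begin{enumerate}
\item[(A)] The twisted stable maps of given degree with two marked points form a proper Deligne-Mumford stack $\K$ with projective coarse space, which is finite over the space of ordinary stable maps to $Z$ \cite[Thm. 1.4.1]{AV}. Every irreducible subvariety of the coarse space is the image, under a finite map, of a normal projective variety carrying the corresponding family \cite[Prop. 2.6]{V}.

\item[(B)] If the domain of $f$ is irreducible, every irreducible component of $\K$ through $f$ has dimension at least $\chi(f^*\T\Z)-1$. If $f$ has degree $d$ and monodromies $\gamma_1,\gamma_2$, the orbifold Riemann-Roch formula \cite[Thm. 7.2.1]{AGV} reads
$$
\chi(f^*\T\Z)=2n+1+(n+1)d-\age(\gamma_1)-\age(\gamma_2)\ .
$$
By \eqref{age}, the lower bound for the dimension is thus
\begin{equation}\label{dim}
(n+1)d+m(\gamma_1)+m(\gamma_2)\ .
\end{equation}
On the whole component, the two marked points are mapped to $F_{\gamma_1}$ and $F_{\gamma_2}$.
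\end{enumerate}

Since $L$ is an ample line bundle on $Z$, every non-contracted component of a twisted stable map has positive integer degree. Moreover, if the domain is irreducible, then $f^*\theta$ is a holomorphic $L$-valued $1$-form on the underlying curve $\PM^1$. Indeed, at an orbifold point of order $r$ with local coordinate $w$, the local group acts trivially on $L$, and an invariant holomorphic $1$-form can be written $h(w^r)\,d(w^r)$. Thus
\begin{equation}\label{theta}
f^*\theta\in H^0(\PM^1,\OO(d-2))\ .
\end{equation}
This form vanishes for $d=1$. For $d=2$ it vanishes either identically or nowhere.

\subsection{Curves of degree one}

\begin{ede}
A {\em spindle} is a twisted stable map of degree one with irreducible domain and two marked points, both with non-trivial monodromy.
\end{ede}

We start with a version of Mori's bend-and-break lemma \cite{M}.

\begin{elem}\label{finite}
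Let $z_1,z_2\in Z$ be two points, not necessarily distinct. Up to reparametrization, there are only finitely many maps $g:\PM^1\to Z$ of degree one with $g(0)=z_1$ and $g(\infty)=z_2$.
\end{elem}
\proof
Otherwise there is a non-constant family of such maps over a curve. An unmarked stable map of degree one has irreducible domain. After a base change, the family therefore extends to a $\PM^1$-bundle over a smooth projective curve $Y$, with a morphism $g$ to $Z$ and two different sections which are contracted to $z_1$ and $z_2$.

Let $V$ be the direct image of $g^*L$ on $Y$, a vector bundle of rank two. Evaluation along the two sections is a generically bijective map from $V$ to a trivial bundle. Hence $(g^*L)^2=\deg V\le0$. As $L$ is ample, the image of $g$ is a curve. Every fibre of the $\PM^1$-bundle is the normalization of this curve, on which there are only finitely many points over $z_1$ and $z_2$. So the family is constant, a contradiction.
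\qed

\begin{epr}\label{spindle}
If there is a spindle with monodromies $\gamma_1,\gamma_2$, then
$$
m(\gamma_1)+m(\gamma_2)\ge n-1\ .
$$
If moreover $F_{\gamma_1}\cap F_{\gamma_2}=\emptyset$, then $M$ is homothetic to a finite quotient of $\HM P^n$.
\end{epr}
\proof
Put $m_i=m(\gamma_i)$. By (A), there is a normal projective variety $S$ carrying a family of twisted stable maps, which is finite over an irreducible component of $\K$ through the spindle. By Lemma \ref{finite} and (A), the evaluation map $S\to F_{\gamma_1}\times F_{\gamma_2}$ has finite fibres on the open set where the domain is irreducible. Together with \eqref{dim}, this gives
$$
n+1+m_1+m_2\ \le\ \dim S\ \le\ (2m_1+1)+(2m_2+1)\ .
$$
The first assertion follows, and also $\dim S\ge2n$.

Assume now that $F_{\gamma_1}$ and $F_{\gamma_2}$ are disjoint. A stable map of degree one has a single non-contracted component, so a contracted component would have to contain both marked points. This is impossible here. Hence the underlying curves form a $\PM^1$-bundle $U\to S$, with two disjoint sections $\sigma_1,\sigma_2$ and a morphism $q:U\to Z$. Put $L_i=(q\circ\sigma_i)^*L$. Evaluation along the two sections identifies the direct image of $q^*L$ with $L_1\oplus L_2$.

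The line bundles $L_i$ are nef, and $L_1\otimes L_2$ is ample because the evaluation map is now finite on all of $S$. With $N=\dim S$ we obtain
$$
(q^*L)^{N+1}=\sum_{j=0}^{N}L_1^{\,j}\cdot L_2^{\,N-j}>0\ .
$$
Thus $q$ is generically finite onto its image. Since $\dim U\ge2n+1$, it is surjective.

The complement $\hat U$ of the zero section in $q^*L^*$ is also the complement of the zero section in $L_1^*\oplus L_2^*$. Over $Z^\circ$ there is a natural $\CM^*$-equivariant map $\hat q:\hat U\to X$. Let $E_1$ be the vector field on $\hat U$ which generates scalar multiplication on the summand $L_1^*$, and set
$$
\beta:=\omega(d\hat q(E_1),\,\cdot\,)\ .
$$
The field $E_1$ projects to a direction tangent to the fibres of $U\to S$, and $\theta$ vanishes on these curves by \eqref{theta}. Hence $\beta(E)=-\vartheta(d\hat q(E_1))=0$. As $E_1$ is $\CM^*$-invariant, $\beta$ defines a regular section of $q^*(\Omega^1\otimes L)$ over $q^{-1}(Z^\circ)$. At a general point, $d\hat q(E_1)$ is not proportional to $E$, because $q$ is non-constant on the fibres. So $\beta$ is not proportional to $\theta$, and Proposition \ref{multi} applies.
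\qed

\subsection{Degenerations of curves of degree two}

We now come to the key step, the existence of spindles. The normalization of the parameter by the contact form and the divisibility \eqref{div} below are taken from the smooth case \cite{O}, \cite[Lem. 2.2]{HLW}.

\begin{epr}\label{exist}
For every $p\in M$ and every $\gamma\in\Gamma_p\setminus\{1\}$ there is a spindle whose monodromies $\gamma_1,\gamma_2$ satisfy $F_{\gamma_1}=F_\gamma$, and hence $m(\gamma_1)=m(\gamma)$.
\end{epr}
\proof
Let $r$ be the order of $\gamma$ and put $m=m(\gamma)\le n-1$. In a chart, let $C$ be the twistor line over $p$, with an affine coordinate $\zeta$. Let $z_1\ne z_2$ be the points $\zeta=0$ and $\zeta=\infty$. They remain distinct in $Z$. Since $\gamma$ fixes $C$ pointwise, the cyclic cover $\PM^1\to C$, $w\mapsto\zeta=w^r$, is equivariant with respect to the isomorphism from the group $\mu_r$ of $r$-th roots of unity onto $\langle\gamma\rangle$. It defines a twisted stable map $[\PM^1/\mu_r]\to\Z$ with monodromies $\gamma$ and $\gamma^{-1}$. The underlying map is the twistor line itself, so the degree is two and the pull-back of $\theta$ is non-zero.

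By \eqref{dim}, this map lies on a component of $\K$ of dimension at least $2n+2+2m$. The two marked points move in $F_\gamma\times F_\gamma$, which has dimension $4m+2$. The maps sending them to $z_1$ and $z_2$ thus form a family of dimension at least $2(n-m)>0$ at the given point. By (A), there is a non-constant family $f_t$ of twisted stable maps over a smooth irreducible projective curve $Y$, containing the given map, whose marked points $x(t),y(t)$ are sent to $z_1,z_2$ for all $t$. For general $t$, the domain is irreducible and $f_t^*\theta\ne0$. Let $\C\to Y$ be the family of underlying curves. It is a normal surface.

We first describe the fibres $\C_t$. There are at most two non-contracted components, and a connected contracted subcurve contains at most one marked point, because $z_1\ne z_2$. By stability, $\C_t$ is one of the following:
\begin{enumerate}
\item[(i)] an irreducible curve of degree two;
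\item[(ii)] two curves of degree one meeting at a node;
\item[(iii)] a chain of three curves, whose ends have degree one and whose middle component is contracted and carries exactly one marked point.
\end{enumerate}
In each case $x(t)$ and $y(t)$ lie on the same component or on adjacent components. If they lie on adjacent components, we call the node between them {\em separating}. Next to a separating node there is always a component of degree one whose only special points are this node and one marked point. If the node is an orbifold point, this component is the required spindle.

Assume therefore that no separating node is an orbifold point. We will show that the family is constant.

Fix a non-zero vector $\ell\in L_{z_1}$. For general $t$, the form $f_t^*\theta$ has no zeros by \eqref{theta}. There is thus a unique affine coordinate $u$ on $\C_t$ with $u=0$ at $x(t)$, $u=\infty$ at $y(t)$, and $(f_t^*\theta)(\partial_u)=\ell$ at $x(t)$. Put $v=1/u$. For a regular function $h$ on a neighbourhood of $z_2$ in $Z$, consider the Taylor expansion at $y(t)$
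$$
h\circ f_t=\sum_{j\ge0}c_j(t)\,v^j\ .
$$
We claim that every $c_j$ extends holomorphically to each point $t_0\in Y$. We work over a small disc around $t_0$.

Choose a local section of $\C\to Y$ through a general point of the component containing $x(t_0)$. Let $u_0$ be the affine coordinate on the smooth fibres which equals $0$ at $x(t)$, $\infty$ at $y(t)$, and $1$ on this section. Define $v_0$ in the same way, with the roles of $x$ and $y$ exchanged. If $x(t_0)$ and $y(t_0)$ lie on the same component, use the same section for both. Then $(u_0,t)$ are holomorphic coordinates on $\C$ near $x(t_0)$, and so are $(v_0,t)$ near $y(t_0)$. The functions $a=1/u_0$ and $b=1/v_0$ satisfy
$$
ab=\tau(t)
$$
for a holomorphic function $\tau\not\equiv0$. If $\C_{t_0}$ has no separating node, then $\tau=1$. Otherwise $ab=\tau(t)$ is the local equation of $\C$ at that node.

The forms $f_t^*\theta$ define a section of $\omega_{\C/Y}\otimes f^*L$, where $\omega_{\C/Y}$ is the relative dualizing sheaf. This section is holomorphic at the marked points, as in \eqref{theta}, and it extends across the nodes by normality. In all three cases (i)--(iii), the line bundle $\omega_{\C/Y}\otimes f^*L$ has degree zero on each component of the fibre, so it is trivial over the disc. The section is therefore the product of a nowhere vanishing section and a holomorphic function $s(t)\not\equiv0$. We assert that
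\begin{equation}\label{div}
s/\tau\ \text{ is holomorphic at }t_0\ .
\end{equation}

This is clear if $\tau=1$. Otherwise, the separating node is not an orbifold point, so near it $f$ lifts to a holomorphic map into a chart of $\Z$. In a local trivialization of $L$, the pull-back of $\theta$ is then of the form $A\,da+B\,db+G\,dt$, with $A,B,G$ holomorphic in $(a,b,t)$. The sheaf $\omega_{\C/Y}$ is generated by $da/a=-db/b$. Thus $s$ equals $aA-bB$ up to a unit, and so it lies in the ideal $(a,b)$ of the local ring of $\C$. The quotient by this ideal is $\CM\{t-t_0\}/(\tau)$, which proves \eqref{div}.

Since $du_0$ generates $\omega_{\C/Y}$ near $x(t_0)$, the value of $(f_t^*\theta)(\partial_{u_0})$ at $x(t)$ is $\varepsilon(t)s(t)\,\ell$, with $\varepsilon$ holomorphic and nowhere zero. Hence $u=\varepsilon s\,u_0$, and
$$
v_0=\frac{1}{\tau u_0}=\frac{\varepsilon s}{\tau}\,v\ .
$$
The function $h\circ f$ is holomorphic in $(v_0,t)$ near $y(t_0)$. It follows that $c_j$ is the product of $(\varepsilon s/\tau)^j$ and a holomorphic function of $t$. By \eqref{div}, this proves the claim.

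As $Y$ is compact, all $c_j$ are constant. Taking for $h$ the affine coordinates of a projective embedding of $Z$, we see that the underlying map of $f_t$, written in the coordinate $v$, does not depend on $t$. By the finiteness statement in (A), the family is constant. This contradiction finishes the proof.
\qed

\section{The singular set of quaternion-K\"ahler orbifolds}

We can now combine the results of Section 3. Recall that $\Sigma_\gamma\subset\Sing(M)$ is the connected fixed set, of dimension $4m(\gamma)$, determined by an isotropy element $\gamma\neq1$.

\subsection{The main result}

\begin{ath}\label{strata}
Let $M$ be a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge8$ with hyperk\"ahler singularities. For every isotropy element $\gamma\neq1$ there is an isotropy element $\delta\ne1$ such that
\begin{equation}\label{ineq}
\dim\Sigma_\gamma+\dim\Sigma_\delta\ \ge\ 4n-4\ .
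\end{equation}
Moreover, $\Sigma_\delta$ meets $\Sigma_\gamma$ unless $M$ is homothetic to a finite quotient of $\HM P^n$.
\end{ath}
\proof
Let $\delta$ be the second monodromy of the spindle given by Proposition \ref{exist}, and apply Proposition \ref{spindle}.
\qed

\medskip

By a {\em reflection} of $\HM P^n$ we mean the involution induced by a matrix $\mathrm{diag}(1,\dots,1,-1,\dots,-1)$ containing both signs. Its fixed set is a disjoint union $\HM P^m\sqcup\HM P^{n-1-m}$.

\begin{ath}\label{main}
Let $M$ be a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge8$ with hyperk\"ahler singularities. Assume that $\Sing(M)$ is empty or has a connected component of dimension less than $2n-2$. Then $M$ is homothetic to a Wolf space or to the quotient of $\HM P^n$ by a reflection.
\end{ath}
\proof
If $\Sing(M)$ is empty, this is the LeBrun-Salamon theorem \cite{O,HLW}. Otherwise let $\Sigma$ be a component of dimension less than $2n-2$. Take an isotropy element $\gamma\ne1$ at a point of $\Sigma$, and let $\delta$ be as in Theorem \ref{strata}. By \eqref{ineq} we have $\dim\Sigma_\delta>2n-2$, so $\Sigma_\delta$ lies in another component. Thus $\Sing(M)$ is disconnected, and $\Sigma_\delta$ does not meet $\Sigma_\gamma$. By Theorem \ref{strata} again, $M$ is homothetic to $\HM P^n/\Gamma$ for a non-trivial finite group $\Gamma\subset\Sp(n+1)/\{\pm1\}$.

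Let $\hat\Gamma\subset\Sp(n+1)$ be the preimage of $\Gamma$. If $g\in\hat\Gamma$ and $gv=v\lambda$ with $v\neq0$ and $\lambda\in\CM$, then $g$ fixes the point $[v]$ and acts on $\E_{[v]}\cong\mathrm{Im}\,\HM$ by conjugation with $\lambda$. Since the singularities are hyperk\"ahler, $\lambda=\pm1$. Hence $g^2=1$ for all $g\in\hat\Gamma$. So $\hat\Gamma$ is abelian, and $\HM^{n+1}$ is the sum of its non-zero common eigenspaces $V_\chi$, for certain characters $\chi:\hat\Gamma\to\{\pm1\}$ with $\chi(-1)=-1$.

Suppose that $|\Gamma|>2$. For any two such characters $\chi,\chi'$, the product $\chi\chi'$ is a character of $\Gamma$ with values in $\{\pm1\}$, so its kernel is non-trivial. Thus $\PM(V_\chi)$ and $\PM(V_{\chi'})$ lie in the same connected component of the fixed set of some non-trivial element of $\Gamma$. On the other hand, every component of such a fixed set contains some $\PM(V_\chi)$. It follows that $\Sing(M)$ is connected, a contradiction. So $\Gamma$ is generated by a single reflection.
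\qed

\begin{ecor}\label{cor}
Let $M$ be a compact positive quaternion-K\"ahler orbifold of dimension $4n\ge8$ with hyperk\"ahler singularities.
\begin{enumerate}
\item[(i)] If $\dim\Sing(M)<4\lfloor n/2\rfloor$, then $M$ is smooth and homothetic to a Wolf space.
\item[(ii)] If $\Sing(M)$ has an isolated point, then $M$ is homothetic to the quotient of $\HM P^n$ by a geodesic symmetry.
\end{enumerate}
\end{ecor}
\proof
A multiple of $4$ is less than $4\lfloor n/2\rfloor$ if and only if it is less than $2n-2$. In case (i), the inequality \eqref{ineq} therefore shows that $\Sing(M)$ is empty. In case (ii), Theorem \ref{main} shows that $M$ is the quotient by a reflection with an isolated fixed point, and such a reflection is the geodesic symmetry at that point.
\qed

\medskip

Note that in (ii) nothing is assumed about the size of the rest of the singular set. These results support the following conjecture, which we have not been able to prove when $\Sing(M)$ is non-empty and all its components have dimension at least $2n-2$.

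\medskip
{\bf Conjecture}: Every compact positive quaternion-K\"ahler orbifold with hyperk\"ahler singularities is a finite quotient of a Wolf space.

\subsection{Optimality of the assumptions}

The quotient of $\HM P^n$ by a reflection has hyperk\"ahler singularities, and its singular set is $\HM P^m\sqcup\HM P^{n-1-m}$. It realizes equality in \eqref{ineq}. For $m=\lfloor n/2\rfloor$ the singular set has dimension exactly $4\lfloor n/2\rfloor$, so the bound in Corollary \ref{cor} (i) is optimal for every $n$.

For even $n$, the bound in Theorem \ref{main} is optimal as well. Identify $\CM^{n+2}$ with $\HM^{n/2+1}$. Multiplication by $j$ induces an isometric involution of the Wolf space $\Gr_2(\CM^{n+2})$ with fixed set $\HM P^{n/2}$. At a fixed plane $W$ it acts trivially on $\E_W\cong\mathfrak{su}(W)$. The quotient has hyperk\"ahler singularities and a connected singular set of dimension $2n$, the smallest value not covered by the theorem.

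Finally, we check that the assumption on the isotropy groups cannot be omitted, even if all singular points are isolated. The examples are those of Galicki and Lawson \cite{GL}, for a suitable choice of weights.

\begin{epr}
For every $n\ge2$ there is a compact positive quaternion-K\"ahler orbifold of dimension $4n$ with finite singular set which is not a finite quotient of a Wolf space.
\end{epr}
\proof
Put $N=(n+1)!$ and $p_a=1+2aN$ for $0\le a\le n+1$. Every prime factor of $N(a-b)$, for $a\neq b$, divides $N$. Hence the $p_a$ are odd and pairwise coprime, and
\begin{equation}\label{gcd}
\gcd(p_a-p_b,\ p_a+p_c)=2\qquad\text{for distinct }a,b,c\ .
\end{equation}
The group $G=(\U(1)\times\Sp(1))/\{\pm(1,1)\}$ acts by $(t,s)\cdot u=(t^{p_a}u_as^{-1})_a$ on
$$
Q=\Big\{u\in\HM^{n+2}\ \Big|\ |u|=1,\ \ \sum_a p_a\,\bar u_a\,i\,u_a=0\Big\}\ .
$$
By \cite{GL}, $M=Q/G$ is a compact positive quaternion-K\"ahler orbifold of dimension $4n$. Rescaling the coordinates identifies $Q$ with the simply connected Stiefel manifold $\U(n+2)/\U(n)$. Since $G$ is connected, $M$ is simply connected as an orbifold.

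Every $u\in Q$ has at least two non-zero coordinates. Let $(t,s)$ fix $u$. If $s=\pm1$, then $t^{p_a}=s$ for two indices, so $t=s$ and the element is trivial in $G$. Otherwise, after moving $u$ in its orbit, we may assume $s\in\CM\setminus\mathbb R$. Each non-zero coordinate then satisfies either $u_a\in\CM$ and $t^{p_a}=s$, or $u_a\in\CM j$ and $t^{p_a}=s^{-1}$. The equation defining $Q$ forces both types to occur. If three coordinates were non-zero, we would get $t^{p_a-p_b}=t^{p_a+p_c}=1$ for distinct $a,b,c$. By \eqref{gcd} this gives $t=\pm1$ and $s=\pm1$, a contradiction.

Thus singular points have exactly two non-zero coordinates. Conversely, each pair of indices $a\neq c$ determines one point of $M$, whose isotropy group has order $(p_a+p_c)/2>1$. So $\Sing(M)$ is finite and non-empty. A simply connected singular orbifold is not the quotient of a manifold by a finite group, which proves the proposition.
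\qed

\end{document}
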